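# A short proof of the Cadiot–Lessard–Nave theorem on localized Swift–Hohenberg patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cadiot, Lessard and Nave proved that finitely many inequalities for an approximate solution of the planar Swift–Hohenberg equation give a true localized solution and a branch of periodic solutions ending at it. They verified these inequalities for three non-radial patterns. We give a short, self-contained proof of their theorem. One elementary pointwise inequality replaces all of their estimates comparing the torus with the plane. Our hypotheses follow from theirs, so their finite computations give the same three patterns and branches.

## 1. Known results and what is new

Fix $\mu>0$ and $\nu_1,\nu_2\in\mathbb R$. On $\mathbb R^2$ we study
$$F(u):=Lu+g(u)=0,\qquad L=(1+\Delta)^2+\mu,\qquad g(u)=\nu_1u^2+\nu_2u^3. \tag{1}$$

**Known results.** Cadiot, Lessard and Nave [1, Theorems 3.2 and 3.17] give an explicit criterion for a locally unique localized solution of (1), and for a smooth branch of $2q$-periodic solutions, $d\le q\le\infty$, ending at it. Their square, hexagonal and octagonal patterns [1, Theorems 4.1–4.3] are three instances of it. Blanco and Cadiot [3] extend the framework to dihedral symmetries.

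The difficulty is to compare $L^{-1}$ on the plane with $L^{-1}$ on every large torus. For this, [1] uses:

- a Bessel-function formula for the Green function;
- power series and a separate interval computation for its decay constant;
- a long appendix on lattice sums of triple integrals;
- a Riemann-sum estimate for the periodic Sobolev constants;
- several theorems of the companion paper [2].

The simplest treatment of the planar part that I know is by Xie, Wu and Xie [4, Lemmas 2.1–2.3], who continue localized solutions in $\mu$ rather than in the period. They bound the Green function pointwise by a contour shift, at a smaller decay rate than [1]. They then bound the comparison error by a double integral of a sum over images, which must be estimated in turn.

**What is new.** Lemma 2 below compares the two inverses in closed form for every period. We periodize the source instead of the Green function and apply Cauchy–Schwarz once. The sum over images becomes a count of squares, and no pointwise bound on the Green function is needed. The lemma keeps the rate of [1]. It also gives the uniform Sobolev constant and the convergence of the branch, so it replaces all five items above.

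We also prove that the branch converges exponentially and is smooth at $q=\infty$ in the coordinate $1/q$. That endpoint is not treated separately in [1].

The contraction argument and the finite formulas of §4.1 are standard and follow [1, 2]. Contour shifting is the classical Paley–Wiener argument. The completed square (5), the bound on $\kappa_\infty$ and the Fredholm step also appear in [4].

**What is assumed.** Theorem 1 uses only textbook analysis. The three examples are statements about particular arrays of Fourier coefficients. For them I take from [1] the computed bounds on finite vector and matrix norms, which I have not recomputed. No lemma of [1]–[4] is assumed.

### Statement

Functions are real, and *symmetric* means even in $x_1$ and in $x_2$. Put $\Omega_q=(-q,q)^2$ and $\Omega_\infty=\mathbb R^2$. Let $H$ be the symmetric subspace of $L^2(\mathbb R^2)$. We write $\|\cdot\|$ for its norm and for operator norms on it. Bounded functions act by multiplication.

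Let $X_q$ be the space of symmetric $H^4_{\rm loc}$ functions with period $2q$ in each variable, and let $X_\infty=H\cap H^4(\mathbb R^2)$. In both cases the norm is $\|u\|_{X_q}=\|Lu\|_{L^2(\Omega_q)}$, as in [1].

For $w\in H$, let $E_qw$ be the periodic extension of $w|_{\Omega_q}$, with $E_\infty w=w$. Set
$$K_qw=L^{-1}E_qw\in X_q,\qquad R_qw=1_{\Omega_q}K_qw\in H.$$
The symbol of $L$ is $l(\xi)=(1-\xi_1^2-\xi_2^2)^2+\mu$. By Parseval and Cauchy–Schwarz, $R_q$ is self-adjoint and
$$\|R_q\|\le 1/\mu,\qquad \|K_qw\|_\infty\le\kappa_q\|w\|, \tag{2}$$
where
$$\kappa_q^2=\frac1{4q^2}\sum_{n\in\mathbb Z^2}l(\pi n/q)^{-2},\qquad \kappa_\infty^2=\frac1{4\pi^2}\int l^{-2}.$$
Taking $w$ with Fourier coefficients (or transform) $1/l$ shows that $\kappa_q$ is exactly the norm of the functional $w\mapsto K_qw(0)$ on $H$.

Let $a=\frac12(\sqrt{1+\mu}-1)^{1/2}$ be the rate used in [1], so that $8a^2+16a^4=\mu$. Put
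$$W(x)=\cosh 2ax_1+\cosh 2ax_2,\qquad \delta_q=\frac{\sqrt2\,(2\mu)^{-3/4}}{\sinh aq},\qquad\delta_\infty=0.$$

The data are a number $d>0$, an approximate solution $\bar u\in X_\infty$, a bounded symmetric function $v$ approximating $g'(\bar u)$, and a bounded operator $B$ on $H$. Both $\bar u$ and $v$ vanish outside $\Omega_d$. Define
$$Y=\|BF(\bar u)\|,\qquad \beta=\|B\|,\qquad M=\|Bg''(\bar u)\|,\qquad \eta^2=\int Wv^2,$$
$$Z=\|I-B(I+vR_d)\|+\frac\beta\mu\|g'(\bar u)-v\|_\infty .$$
Here $M$ is an operator norm. Given $z,\kappa$ and $r>0$, put $Z_2=\frac\kappa\mu(M+3|\nu_2|\beta\kappa r)$ and consider the test
$$Y+zr+\tfrac12Z_2r^2<r,\qquad \theta:=z+Z_2r<1. \tag{3}$$

**Theorem 1.**

**(a)** *Let $q\in[d,\infty]$. Suppose (3) holds with $z\ge Z+\beta\eta(\delta_d+\delta_q)$ and $\kappa\ge\kappa_q$. Then (1) has exactly one solution $u_q\in X_q$ with $\|u_q-E_q\bar u\|_{X_q}\le r$. It is smooth, and for $q=\infty$ it decays exponentially.*

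**(b)** *Suppose (3) holds with $z\ge Z+2\beta\eta\delta_d$ and $\kappa\ge\sup_{d\le q<\infty}\kappa_q$. Then (a) applies to every $q\in[d,\infty]$, and $(s,x)\mapsto u_{1/s}(x)$ is $C^\infty$ on $[0,1/d]\times\mathbb R^2$. As $q\to\infty$, $u_q-u_\infty$ and each of its derivatives tend to zero exponentially on compact sets.*

**(c)** *For all $q\in[d,\infty]$, $\kappa_q\le(4\mu)^{-3/4}+\sqrt2\,\delta_d$.*

Section 4 shows that this contains the theorems of [1].

## 2. The comparison lemma

**Lemma 2.** *For all $q>0$, $w\in H$ and $x\in\mathbb R^2$,*
$$|K_qw(x)-K_\infty w(x)|\le\delta_q\sqrt{W(x)}\,\|w\|. \tag{4}$$

*Proof.* Let $G(x)=(2\pi)^{-2}\int e^{ix\cdot\xi}\,l(\xi)^{-1}d\xi$. For $|b|\le a$, $j\in\{1,2\}$ and $t=|\xi|^2$,
$$\operatorname{Re}l(\xi+ibe_j)=(t-1-b^2)^2-4b^2\xi_j^2+\mu\ \ge\ (t-1-3b^2)^2+m_b, \tag{5}$$
where $m_b=\mu-4b^2-8b^4\ge\mu/2$. We may therefore shift the contour in $\xi_j$. This shows that $e^{bx_j}G$ has Fourier transform $1/l(\xi+ibe_j)$. Plancherel's theorem and polar coordinates give
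$$\int e^{2bx_j}G^2\,dx\le\frac1{4\pi}\int_{\mathbb R}\frac{dt}{(t^2+m_b)^2}=(4m_b)^{-3/2}. \tag{6}$$
Taking $b=\pm a$ and translating, we get
$$\int G(x-y)^2\,W(y)\,dy\le(2\mu)^{-3/2}\,W(x). \tag{7}$$
Since $W(y)\ge\frac12e^{2a|y|_\infty}$, Cauchy–Schwarz gives $e^{a|x|_\infty/2}G\in L^1$. Convolution with $G$ thus inverts $L$ on periodic functions as well as on $L^2$. Hence
$$K_qw-K_\infty w=G*f,\qquad f:=E_qw-w.$$

The function $f$ vanishes on $\Omega_q$. The function $E_qw$ is invariant under reflection in every line $x_j\in q\mathbb Z$, so it has the same $L^2$ norm on each square of that grid. The box $\Omega_q$ consists of $4$ such squares. For $k\ge1$, the frame $S_k=\Omega_{(k+1)q}\setminus\Omega_{kq}$ consists of $4(2k+1)$ of them. Therefore
$$\|f\|_{L^2(S_k)}^2\le\Big(\sqrt{2k+1}\,\|w\|_{L^2(\Omega_q)}+\|w\|_{L^2(\Omega_q^c)}\Big)^2\le(2k+2)\|w\|^2\le4k\|w\|^2.$$
On $S_k$ we have $W\ge\frac12e^{2akq}$, so
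$$\int\frac{f^2}W\le8\|w\|^2\sum_{k\ge1}ke^{-2akq}=\frac{2\|w\|^2}{\sinh^2aq}. \tag{8}$$
Apply Cauchy–Schwarz to $G*f$, using (7) and (8). This gives (4) almost everywhere, hence everywhere by continuity. ∎

## 3. Proof of Theorem 1

### Part (c)

At $x=0$, (4) says that two functionals with norms $\kappa_q$ and $\kappa_\infty$ differ in norm by at most $\sqrt2\,\delta_q$. Thus
$$|\kappa_q-\kappa_\infty|\le\sqrt2\,\delta_q. \tag{9}$$
Also $\delta_q\le\delta_d$, and $\kappa_\infty=\|G\|\le(4\mu)^{-3/4}$ by (6) with $b=0$. ∎

### Part (a)

**One space for all periods.** For finite $q\ge d$, the function $E_q\bar u$ is a locally finite sum of translates of $\bar u$, so it lies in $X_q$. Each $u\in X_q$ is uniquely of the form $E_q\bar u+K_qw$ with $w\in H$ vanishing outside $\Omega_q$. Then $\|u-E_q\bar u\|_{X_q}=\|w\|$, and (1) becomes
$$\Phi_q(w):=w+L\bar u+g(\bar u+R_qw)=0.$$
By (2), $\Phi_q$ is a smooth map on all of $H$. Outside $\Omega_q$ we have $\Phi_q(w)=w$, so its zeros satisfy the support condition automatically.

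**Contraction.** Let $T_q(w)=w-B\Phi_q(w)$. Then $\|T_q(0)\|=Y$ and
$$DT_q(0)=\big[I-B(I+vR_d)\big]-B\big(g'(\bar u)-v\big)R_q-Bv(R_q-R_d).$$
Since $v$ vanishes outside $\Omega_d$, we have $v(R_q-R_d)=v(K_q-K_d)$. By (4), this operator has norm at most $\eta(\delta_q+\delta_d)$. Hence $\|DT_q(0)\|\le z$.

Now use $g'(\bar u+h)-g'(\bar u)=g''(\bar u)h+3\nu_2h^2$ with $h=R_qw$. By (2),
$$\|DT_q(w)\|\le z+Z_2\|w\|\le\theta\qquad\text{for }\|w\|\le r.$$
Integrating along the segment from $0$ to $w$ gives $\|T_q(w)\|\le Y+zr+\frac12Z_2r^2<r$. So $T_q$ has a unique fixed point $w_q$ in the closed ball of radius $r$, and $\|w_q\|<r$.

Put $J_q=D\Phi_q(w_q)=I+g'(\bar u+R_qw_q)R_q$. The multiplier here is bounded and tends to zero at infinity, so $J_q-I$ is compact by Rellich's theorem. Since $\|I-BJ_q\|\le\theta$, the operator $BJ_q$ is invertible. Thus $J_q$ is injective, hence invertible, and
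$$\|J_q^{-1}\|\le\beta/(1-\theta). \tag{10}$$
It follows that $B$ is invertible, so the fixed points of $T_q$ are exactly the zeros of $\Phi_q$. This proves existence and uniqueness.

**Regularity and decay.** Iterating $u_q=-L^{-1}g(u_q)$ in the algebras $H^k$, $k\ge4$, shows that $u_q$ is smooth.

For $u=u_\infty$, write $u=-G*(pu)$, where $p=\nu_1u+\nu_2u^2$ tends to zero at infinity. Let $A=\int e^{a|x|_\infty/2}|G|$, and choose $t_0$ with $A|p|\le\frac12$ outside $\Omega_{t_0}$. The bounded weights $\omega_t(x)=e^{a\min(|x|_\infty,t)/2}$ satisfy $\omega_t(x)\le e^{a|x-y|_\infty/2}\omega_t(y)$. Hence
$$\|\omega_tu\|_\infty\le A\|\omega_tpu\|_\infty\le Ae^{at_0/2}\|pu\|_\infty+\tfrac12\|\omega_tu\|_\infty .$$
Absorbing the last term and letting $t\to\infty$ gives $|u(x)|\le Ce^{-a|x|_\infty/2}$. ∎

### Part (b)

By (9), $\kappa_\infty\le\kappa$. So (a) applies to every $q\in[d,\infty]$, with the same $r$ and $\theta$. Below, $c,C>0$ denote constants independent of $q$.

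**Convergence.** Let $h\in H$ with $\|h\|=1$. By (4), $|(R_q-R_\infty)h|\le Ce^{-aq/2}$ on $\Omega_{q/2}$. By (2), it is at most $2\kappa$ everywhere. The function $w_\infty=-L\bar u-g(u_\infty)$ is integrable and has exponentially small tails. Pairing the two and using self-adjointness gives $\|(R_q-R_\infty)w_\infty\|\le Ce^{-cq}$. Since $g$ is Lipschitz on bounded sets,
$$(1-\theta)\|w_q-w_\infty\|\le\|T_q(w_\infty)-T_\infty(w_\infty)\|\le Ce^{-cq}.$$
On $\Omega_q$ we have $u_q-u_\infty=K_q(w_q-w_\infty)+(K_q-K_\infty)w_\infty$. So (2) and (4) give
$$u_q-u_\infty=O(e^{-cq})\quad\text{uniformly on compact sets.} \tag{11}$$

**Smoothness for finite $q$.** The function $U_q(y)=u_q(qy)$ lies in the fixed space $X_1$ and solves
$$L_qU_q+g(U_q)=0,\qquad L_q=(1+q^{-2}\Delta)^2+\mu. \tag{12}$$
Up to rescaling, the linearization of (12) is $J_qL$ on $\Omega_q$. It is invertible because $J_q$ is invertible and commutes with $1_{\Omega_q}$. The implicit function theorem gives a smooth local branch through each $U_q$.

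Along this branch the corresponding $w$ is continuous in $H$, since dilations are strongly continuous on $L^2$. It therefore stays locally in the open ball of radius $r$, and equals $w_q$ by uniqueness. Thus $q\mapsto U_q\in X_1$ is smooth on $[d,\infty)$.

**Smoothness at $q=\infty$.** Call a smooth function of $q$ *moderate* if it and each of its derivatives grow at most polynomially. On the fixed torus, $L_q^{-1}:H^k\to H^{k+4}$ has norm $O(q^4)$. It is moderate because $L_q$ is a polynomial in $1/q$.

By (10), the inverse of the linearization of (12) has norm $O(q^4)$ from $L^2$ to $H^4$. Also $\|U_q\|_{H^4}$ grows at most polynomially, because $\|u_q\|_{X_q}$ is bounded. Differentiating (12) repeatedly in $q$ now shows, by induction, that $U_q$ is moderate in $H^4$. The identity $U_q=-L_q^{-1}g(U_q)$ makes it moderate in every $H^k$.

So $e(q,x)=U_q(x/q)-u_\infty(x)$ is smooth. For fixed $t$, each of its $C^k$ norms on the box $Q=[q,q+1]\times[-t,t]^2$ grows at most polynomially in $q$. The Landau–Kolmogorov interpolation inequality
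$$\|e\|_{C^k(Q)}^2\le C_{k,t}\,\|e\|_{C^0(Q)}\,\|e\|_{C^{2k}(Q)}$$
and (11) show that each derivative of $e$ decays exponentially. With $s=1/q$ we have $\partial_s=-q^2\partial_q$. Hence $e$ extends smoothly by zero to $s=0$. ∎

## 4. Recovering the theorems of Cadiot, Lessard and Nave

It remains to check that the quantities evaluated in [1] bound ours.

### 4.1 The finite quantities

Let $\Pi_N$ be the orthogonal projection of $H$ onto the span of
$$1_{\Omega_d}\cos(\pi n_1x_1/d)\cos(\pi n_2x_2/d),\qquad 0\le n_1,n_2\le N.$$
The data in [1] are
$$\bar u=\Pi_{N_0}\bar u,\qquad v=\Pi_{2N}g'(\bar u),\qquad B=B^N+I-\Pi_N,$$
where $B^N=\Pi_NB^N\Pi_N$ is a matrix. Their approximate inverse is $L^{-1}B$. Linear conditions on the coefficients make $\bar u$ and its second normal derivative vanish on $\partial\Omega_d$. The odd normal derivatives vanish automatically, so $\bar u\in X_\infty$.

Write $\|f\|_{\ell^1}$ for the sum of the moduli of the Fourier coefficients of $f$ on $\Omega_d$. It bounds $\sup_{\Omega_d}|f|$. Since $B^N$ and $I-\Pi_N$ have orthogonal ranges, $\beta=\max(1,\|B^N\|)$ and
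$$Y^2=\|B^NF(\bar u)\|^2+\|(\Pi_{3N_0}-\Pi_N)F(\bar u)\|^2,$$
$$M^2\le\max\big\{4\nu_1^2,\ \|B^Ng''(\bar u)\|^2+\|g''(\bar u)\|_{\ell^1}^2\big\},$$
$$\begin{aligned}\|I-B(I+vR_d)\|^2\le{}&\|\Pi_N-B^N(I+vR_d)\Pi_{3N}\|^2+\|(\Pi_{3N}-\Pi_N)vR_d\Pi_N\|^2\\&+\|v\|_{\ell^1}^2\max_{|n|_\infty>N}l(\pi n/d)^{-2}.\end{aligned}$$
For $M$, treat the exterior and interior of $\Omega_d$ separately. For the last bound, write the operator as $[\Pi_N-B^N(I+vR_d)]-(I-\Pi_N)vR_d$ and split the input of the second term with $\Pi_N$. Then use that $R_d$ is diagonal and that $v$ shifts indices by at most $2N$.

These are the finite expressions evaluated in [1]. Their constants, written in script letters, therefore satisfy by definition
$$\mathcal Y_0\ge Y,\qquad \mathcal Z_1\ge Z+\beta\mathcal Z_u,\qquad \widehat{\mathcal Z}_1\ge Z+2\beta\mathcal Z_u. \tag{13}$$
Likewise $\mathcal Z_2(r)$ bounds our $Z_2$ with $\kappa=\kappa_\infty$, and $\widehat{\mathcal Z}_2(r)$ bounds it with their constant $\hat\kappa\ge\sup\kappa_q$. As in their proof, the factor $3\nu_2$ in these constants is read as $3|\nu_2|$.

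### 4.2 Their hypotheses imply ours

Here $\mathcal Z_u$ is the explicit constant defined in [1, Lemma 3.12]. It is the one that their proof of the branch theorem requires and that all their applications use.

**Proposition 3.** *For all $\mu,d>0$ we have $\eta\delta_d\le\mathcal Z_u$.*

*Proof.* Let $\rho=e^{-2ad}$. Dropping nonnegative terms from the definitions in [1] leaves
$$\mathcal Z_u^2\ge\frac{2C_0^2}{a^2}\rho\,\eta^2+C_0^2C_{12}\,\rho^2\int v^2\cosh 2ax_1\cosh 2ax_2,\qquad C_{12}\ge\frac4{a^2(1-\rho)^2}.$$
Their $C_0$ is the supremum of a function whose value at $0$ is $\mu^{-1/2}\arctan\big(\sqrt\mu/(4a^2)\big)$. Since $4a^2\le\sqrt\mu$, this gives $C_0^2/a^2\ge\frac{\pi^2}4\mu^{-3/2}$. We also have $\cosh 2ax_1\cosh 2ax_2\ge W/2$ and $(1-\rho)^2+\rho\ge\frac34$. Therefore
$$\mathcal Z_u^2\ge\frac{3\pi^2}8\,\frac{\rho\,\eta^2}{\mu^{3/2}(1-\rho)^2}\ge2\sqrt2\,\frac{\rho\,\eta^2}{\mu^{3/2}(1-\rho)^2}=\eta^2\delta_d^2.\qquad∎$$

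The tests in [1] are the inequalities (3) with $(Y,z,Z_2)$ replaced by $(\mathcal Y_0,\mathcal Z_1,\mathcal Z_2(r))$ for the localized solution, and by $(\mathcal Y_0,\widehat{\mathcal Z}_1,\widehat{\mathcal Z}_2(r))$ for the branch. By (13) and Proposition 3, **they imply the hypotheses of Theorem 1(a) with $q=\infty$ and of Theorem 1(b), respectively, with the same radius $r$.** This proves their criterion for all $\mu>0$, $\nu_1$, $\nu_2$ and $d$.

Part of the slack in Proposition 3 comes from a harmless extra factor $2\pi$ in the Green function of [1], so I claim no intrinsic gain in sharpness.

### 4.3 The three patterns

For $\nu_1=-1.6$, $\nu_2=1$, $N_0=130$ and $N=90$, the interval computations in [1, §4] report the following bounds, and that the tests hold at $r=r_0$.

| pattern | $\mu$ | $d$ | $\mathcal Y_0$ | $\widehat{\mathcal Z}_1$ | $\widehat{\mathcal Z}_2(r)$ | $\hat\kappa$ | $r_0$ |
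|---|---|---|---|---|---|---|---|
| square | 0.27 | 70 | $9.58\cdot10^{-6}$ | 0.17 | $2988r+315.85$ | 5.62 | $1.16\cdot10^{-5}$ |
| hexagonal | 0.32 | 70 | $7.57\cdot10^{-6}$ | 0.078 | $1464r+197.8$ | 4.86 | $8.21\cdot10^{-6}$ |
| octagonal | 0.27 | 76 | $2.7\cdot10^{-5}$ | 0.286 | $10402r+907.8$ | 5.43 | $3.86\cdot10^{-5}$ |

**Corollary 4** ([1, Theorems 4.1–4.3]). *For each of these three approximations $\bar u$, equation (1) has exactly one solution $u_\infty\in X_\infty$ with $\|u_\infty-\bar u\|_{X_\infty}\le r_0$. It is smooth and localized. It is the endpoint of a smooth curve $(u_q)_{q\in[d,\infty]}$ of smooth solutions, where $u_q$ has period $2q$ in both variables for finite $q$.*

*Proof.* Theorem 1(c) gives $\kappa_q\le0.945$ for $\mu\ge0.27$ and $q\ge70$, so each $\hat\kappa$ is admissible. By §4.2, the reported inequalities imply the hypotheses of Theorem 1. ∎

By (2), $|u_\infty-\bar u|<4\cdot10^{-5}$ everywhere. So $u_\infty$ inherits any variation of $\bar u$ along a circle that exceeds $8\cdot10^{-5}$. This is how non-radiality is read off from the data.

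**A check from the printed digits.** The rounded constants in the last two rows narrowly fail the test of [1] itself, so we check (3) directly with $\kappa=0.945$ and $z=\widehat{\mathcal Z}_1$.

We use only the weaker bound $\hat\kappa(M+3\beta\hat\kappa r)\le\widehat{\mathcal Z}_2(r)$, without the factor $1/\mu>1$. This is a precaution: for the square, [1] reports $\beta\le31.6$, and $2988\approx3\hat\kappa^2\cdot31.6$ appears to omit that factor. In all three rows,
$$Z_2\le\frac{\kappa}{\mu\hat\kappa}\widehat{\mathcal Z}_2(r)\le0.65\,\widehat{\mathcal Z}_2(r).$$
This gives $\theta<0.31$ and the following bounds.

| pattern | $r$ | bound for $Y/r+z+\frac12Z_2r$ |
|---|---|---|
| square | $1.16\cdot10^{-5}$ | $0.8259+0.17+0.0012<1$ |
| hexagonal | $8.22\cdot10^{-6}$ | $0.9210+0.078+0.0006<1$ |
| octagonal | $3.86\cdot10^{-5}$ | $0.6995+0.286+0.0115<1$ |

The printed digits alone thus give all three patterns and all three branches. Only the last digit of the hexagonal radius, $8.21$ rather than $8.22$, rests on the reported interval verification instead of the rounded table. The same is true in [1], since $7.57/8.21+0.078>1$.
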